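\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{propB}{Proposition B}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\oC}{\overline{C}}
\newcommand{\oP}{\overline{P}}
\newcommand{\oX}{\overline{X}}
\newcommand{\opsi}{\overline{\psi}}
\newcommand{\homs}{\mathcal{H}om}
\newcommand{\R}{\mathrm{R}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\val}{val}

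\begin{document}

\title{Hyperelliptic Gorenstein contractions by pinching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Battistella and Bozlee on contracting logarithmic hyperelliptic curves to Gorenstein curves over an arbitrary base. A finite modification of the curve turns the twisted dualising bundle into an untwisted one, and the required contraction is the canonical model of the modified curve. We also show that a parity condition used in the original argument has to be counted among the hypotheses.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

A rule for contracting nodal curves to Gorenstein curves defines a morphism of moduli spaces only if it works in families and is compatible with base-change. In logarithmic geometry such a rule is encoded by a conewise-linear function $\lambda$ on the dual graph. Contractions of this kind have been constructed in genus one \cite{RSW,Boz,NW} and in genus two \cite{BC}. Chen and Chen \cite{CC} treat limits of differentials in every genus, in one-parameter complex families. For hyperelliptic curves, after Fedorchuk's work on singularities of type $A$ and $D$ \cite{Fed}, Battistella and Bozlee gave a construction over any base \cite[Theorem A]{BB}. We give a simpler proof of their theorem; theirs is the only earlier proof we know.

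\begin{thmA}[$=$ Theorem \ref{thm:main}]
Let $\psi\colon C\to P$ be a family of log hyperelliptic admissible covers of genus $g$, and let $\lambda$ be an odd contraction datum. Then $\psi$ fits into a commutative square of flat proper families of curves
\[
\begin{tikzcd}
C\ar[r,"\sigma"]\ar[d,"\psi"'] & \oC\ar[d,"\opsi"]\\
P\ar[r,"\tau"] & \oP,
\end{tikzcd}
\]
whose formation commutes with arbitrary base-change, and in which:
\begin{enumerate}[label=(\roman*)]
\item $\tau$ is a contraction, and the fibres of $\oP$ are rational, reduced and Cohen--Macaulay;
\item the fibres of $\oC$ are Gorenstein of genus $g$, possibly non-reduced, and $\sigma^*\omega_{\oC}=\omega_C(\lambda)$;
\item $\opsi$ is finite of degree two, and is the quotient by an involution $\bar\iota$ of $\oC$.
\end{enumerate}
\end{thmA}

We prove this for the contraction $\tau$ used in \cite{BB}, which collapses all the components over which $\omega_C(\lambda)$ has degree zero. The same proof applies to contractions that collapse only some of them.

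The word \emph{odd} means that $\lambda$ has odd slope at every ramified node in its support. It is absent from the statement in \cite{BB}. The condition is used there, in the proof of Lemma 2.1, where it is said to follow from the definition of a contraction datum. It does not follow (Example \ref{ex:even}), and the theorem is false without it.

\begin{propB}[$=$ Proposition \ref{prop:parity}]
In a one-parameter smoothing, a square as in Theorem A that leaves the generic fibre unchanged exists only if the contraction datum is odd.
\end{propB}

Every combinatorial type of contraction datum occurs in such a smoothing. So Theorem A covers exactly the types for which the statement in \cite{BB} holds. These include all the data that come from hyperelliptic differentials.

Battistella and Bozlee contract $P$ first, and then build a double cover of the non-Gorenstein curve $\oP$. They put orbifold structures on $P$ and $\oP$, extract a square root $\OO(1)$ of the polarisation by a descent argument, and define a multiplication on $\OO_{\oP}\oplus\omega_{\oP}(-1)$. The Gorenstein property comes from the theory of generalised divisors, and $\sigma$ is constructed afterwards.

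We modify the cover first, while the target is still nodal. This factors $\sigma$ as
\[
C\xrightarrow{\ \nu\ }C'=\Spec_P\bigl(\OO_P\oplus\OO_C(-\lambda)^-\bigr)\xrightarrow{\ c\ }\oC,
\]
where the superscript denotes the anti-invariant part. The \emph{pinched curve} $C'$ is locally either $C$ itself or a hypersurface $u^2=f$, and $\nu^*\omega_{C'}=\omega_C(\lambda)$. The map $c$ is an ordinary Proj, and the lemma that contracts $P$ also contracts $C'$. The proof uses no orbifolds, no square roots, and nothing about $\omega_{\oP}$ or the singularities of $\oP$. The multiplication and the map $\sigma$ are both inherited from $C$.

Several ideas are borrowed. Describing $\oC$ as a double cover whose branch divisor is twisted by $\lambda$ is due to \cite{BB}. Changing a branch divisor by twice a vertical divisor is familiar from the canonical resolution of double covers of surfaces \cite[\S III.7]{BHPV}. Bozlee \cite{Boz} builds structure sheaves out of $\OO_C(-\lambda)$, and Battistella and Carocci \cite{BC} produce ribbons by a finite pushout, performed after contracting. The descent of line bundles in Lemma \ref{lem:contract} goes back to Artin and Lipman \cite{Art,Lip}.

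\subsection*{Conventions}
All schemes are over $\mathbb Z[\frac12]$, and log structures are fine and saturated. Dualising sheaves are relative to the base $S$. Components, degrees and dual graphs refer to geometric fibres. The genus of a curve is $1-\chi(\OO)$, and rational means of genus zero. Statements and numbering from \cite{BB} are those of the arXiv version of July 2023.

\section{Hyperelliptic covers and contraction data}

\subsection{Admissible covers}\label{sec:covers}
Let $\psi\colon C\to P$ be a log hyperelliptic admissible cover of genus $g\geq2$ over $S$ \cite{Moc}, \cite[\S1.1]{BB}. Thus $C$ and $P$ are log curves of genus $g$ and $0$, and $\psi$ is the quotient by an involution $\iota$. We write $\mathbf r\subset C$ and $\mathbf b\subset P$ for the $2g+2$ smooth ramification and branch points, and $\mathbf v$ for the other markings of $P$. \'Etale locally on $P$, the cover is one of the following:
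\begin{enumerate}
\item a trivial double cover;
\item $z=x^2$, with $\iota(x)=-x$, at a point of $\mathbf r$;
\item $\{xy=t\}\to\{zw=t^2\}$, with $(z,w)=(x^2,y^2)$ and $\iota(x,y)=(-x,-y)$, at a \emph{ramified node}.
\end{enumerate}
The same formulae hold for the lifts of the coordinates to the log structure $M_C$.

If $E$ is an $\iota$-equivariant line bundle on $C$, we decompose $\psi_*E=E^+\oplus E^-$ into its invariant (\emph{even}) and anti-invariant (\emph{odd}) parts. Being direct summands, these are flat over $S$ and commute with base-change. We have $\OO_C^+=\OO_P$.

\subsection{Duality}\label{sec:duality}
We use the following standard facts; see \cite[Chapters III, V and VII]{RD} and \cite[\emph{Duality for Schemes}]{Stacks}. A flat projective family $X\to S$ has a relative dualising complex $\omega_X^\bullet$, which commutes with base-change, as does its trace map. It is a family of Gorenstein curves if and only if $\omega^\bullet_X=\omega_X[1]$ with $\omega_X$ a line bundle. For a morphism $f\colon X\to Y$ of flat projective families,
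\begin{equation}\label{eq:proper}
\R f_*\omega_X^\bullet=\R\homs(\R f_*\OO_X,\omega_Y^\bullet).
\end{equation}
If $f$ is a finite morphism of families of Cohen--Macaulay curves and $E$ is a line bundle on $X$, then
\begin{equation}\label{eq:finite}
f_*(\omega_X\otimes E^{-1})=\homs(f_*E,\omega_Y).
\end{equation}
This identification is compatible with automorphisms of $X$ over $Y$. In particular $\omega_C^+=\omega_P$.

\subsection{Contraction data}
Let $\lambda\in\Gamma(C,\overline M_C)$ be $\iota$-invariant, with slope zero along the legs. On each fibre, $\lambda$ is a non-negative conewise-linear function on the dual graph. Its lifts to $M_C$ are the local generators of an equivariant line bundle $I=\OO_C(-\lambda)$. The log structure provides an equivariant map $s\colon I\to\OO_C$. It vanishes exactly on the \emph{support} of $\lambda$, the union of the components where $\lambda>0$. Put
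\[
N=\omega_C(\lambda)=\omega_C\otimes I^{-1}.
\]
This line bundle has total degree $2g-2$. Its degree over a component $P_v$ of $P$ is
\begin{equation}\label{eq:degree}
d(v)=2\val(v)-4+b(v)+\sum_e m_e.
\end{equation}
Here $\val(v)$ and $b(v)$ count the nodes and the points of $\mathbf b$ on $P_v$, and the $m_e$ are the outgoing slopes of $\lambda$ at the nodes on $\psi^{-1}(P_v)$.

\begin{definition}
We call $\lambda$ a \emph{contraction datum} if $d(v)$ is even and non-negative on its support. It is \emph{odd} if its slope is odd at every ramified node that lies on the support.
\end{definition}

The balancing equation of \cite[Definition 1.9]{BB} says that $d(v)=0$ on the support. We allow positive values in order to include the non-reduced curves of \cite[Examples 2.6 and 2.7]{BB}. Oddness enters the construction only through the next lemma.

\begin{lemma}\label{lem:local}
Let $\lambda$ be odd. \'Etale locally on $P$, either $s$ is an isomorphism or $N$ has an odd generator.
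\end{lemma}
\begin{proof}
On a trivial cover $N$ has an odd generator. At a point of $\mathbf r$, the function $\lambda$ lifts to a section $e$ of $M_S$, and the generator $e^{-1}\mathrm dx$ is odd. At a ramified node, after possibly exchanging $x$ and $y$, it lifts to $ex^m$, where $m\geq0$ is the slope. Then $\iota$ acts on the generator $(ex^m)^{-1}\mathrm dx/x$ by $(-1)^m$. If $m$ is even, the node is outside the support, so $s$ is an isomorphism near it.
\end{proof}

In all three cases $N^{\otimes2}$ has an even generator. Hence $A_\lambda=(N^{\otimes 2})^+$ is a line bundle on $P$ with $\psi^*A_\lambda=N^{\otimes2}$, and it has degree $d(v)$ on $P_v$.

\section{Construction of the contraction}

Fix an odd contraction datum $\lambda$. The curves and maps below are canonical and will be seen to commute with base-change, so their properties can be checked \'etale locally on $S$. The data involved are finitely presented. In the proofs we may therefore assume that $S$ is affine and Noetherian, and that $C$ and $P$ are projective over it.

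\subsection{Pinching the cover}
Define an $\OO_P$-algebra
\[
\Bcal=\OO_P\oplus I^-,\qquad (a,x)\cdot(a',x')=\bigl(aa'+s(x)s(x'),\ ax'+a'x\bigr).
\]
Since $I$ is invertible, any two of its local sections satisfy
\begin{equation}\label{eq:swap}
s(x)\,y=s(y)\,x.
\end{equation}
This makes the product associative. The map $\Bcal\to\psi_*\OO_C$ sending $(a,x)$ to $a+s(x)$ is a homomorphism of algebras that preserves parity. Setting $C'=\Spec_P\Bcal$, we obtain a factorisation
\[
\psi\colon C\xrightarrow{\ \nu\ }C'\xrightarrow{\ \psi'\ }P
\]
into finite morphisms. By \S\ref{sec:covers}, $C'$ is flat over $S$ and commutes with base-change.

\begin{proposition}\label{prop:pinch}
The fibres of $C'$ are Gorenstein of genus $g$, the map $\nu$ is surjective, and $\nu^*\omega_{C'}=N$.
\end{proposition}
\begin{proof}
We use the two cases of Lemma \ref{lem:local}. Where $s$ is an isomorphism, so is $\nu$. Where $N$ has an odd generator, multiplication by it identifies $I^-$ with $\omega_C^+=\omega_P$. There $I^-$ is invertible, and a local generator $u$ presents $C'$ as the hypersurface $u^2=s(u)^2$ in $\mathbb A^1_P$. In both cases the fibres of $C'$ are Gorenstein.

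By \eqref{eq:swap}, the map
\[
s\oplus\mathrm{id}\colon\ \psi_*I=I^+\oplus I^-\longrightarrow\OO_P\oplus I^-=\Bcal
\]
is $\Bcal$-linear. Applying $\homs(-,\omega_P)$ and \eqref{eq:finite} gives a $\Bcal$-linear map $\psi'_*\omega_{C'}\to\psi_*N$. It is bijective where $s$ is, and it is bijective on odd parts everywhere. In both cases, therefore, its image contains a local generator of $N$. The adjoint map $\nu^*\omega_{C'}\to N$ is thus a surjection of line bundles, hence an isomorphism.

Now restrict to a geometric fibre. Over the generic point of a component of $P$, either $\nu$ is an isomorphism, or $s=0$. In the second case $C'$ is a double line there, and $C$ maps to its reduction with degree two. So $\nu$ is surjective and $\nu_*[C]=[C']$ as cycles. It follows that
\[
-2\chi(\OO_{C'})=\deg\omega_{C'}=\deg N=2g-2.\qedhere
\]
\end{proof}

\subsection{A contraction lemma}
We will apply the following to both $P$ and $C'$.

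\begin{lemma}\label{lem:contract}
Let $X$ be a flat projective family of curves over an affine Noetherian scheme $S$. Let $A$ be a globally generated line bundle with $H^1(X,A^{\otimes k})=0$ for $k\gg0$, and consider
\[
c\colon X\longrightarrow\oX=\Proj\bigoplus_{k\geq0}H^0(X,A^{\otimes k}).
\]
\begin{enumerate}[label=(\alph*)]
\item The scheme $\oX$ is flat and projective over $S$, and commutes with arbitrary base-change. The map $c$ contracts the components on which $A$ has degree zero and is an isomorphism elsewhere. We have $\R c_*\OO_X=\OO_{\oX}$, and the same holds on every geometric fibre.
\item Suppose that $X$ has Gorenstein fibres and that $\omega_X$ has degree zero on every contracted component. Then $\oX$ has Gorenstein fibres and $c^*\omega_{\oX}=\omega_X$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) By cohomology and base-change, for $k\gg0$ the module $H^0(X,A^{\otimes k})$ is flat and commutes with base-change. The same is then true of $\oX$. The map $c$ is the Stein factorisation of the morphism to projective space defined by $A$. This gives its exceptional locus, and shows that $c_*\OO_X=\OO_{\oX}$ and $A=c^*\overline A$ with $\overline A$ ample. For $k\gg0$, the Leray spectral sequence and Serre vanishing give
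\[
H^0\bigl(\oX,\R^1c_*\OO_X\otimes\overline A{}^{\otimes k}\bigr)=H^1(X,A^{\otimes k})=0.
\]
Hence $\R^1c_*\OO_X=0$. The hypotheses pass to geometric fibres, so the conclusions do too.

(b) We first show that $\omega_X$ is trivial locally over $\oX$. Localise $\oX$ at a point, with maximal ideal $\mathfrak m$ and fibre $Z\subset X$. The fibres of $c$ have dimension at most one, so $\R^1c_*$ is right exact and commutes with restriction to $Z$. In particular $H^1(Z,\OO_Z)=0$. This is the tangent space of $\Pic^0_Z$, the connected group scheme of line bundles of multidegree zero \cite[\S\S8.4 and 9.2]{BLR}. So $\omega_X|_Z$ is trivial, and Nakayama's lemma gives $\R^1c_*\omega_X=0$. Since $\mathfrak m\omega_X$ is a quotient of a sum of copies of $\omega_X$, also $\R^1c_*(\mathfrak m\omega_X)=0$. A generator of $\omega_X|_Z$ therefore lifts to a section of $\omega_X$, which is a generator because $c$ is proper.

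As $c_*\OO_X=\OO_{\oX}$, it follows that $K=c_*\omega_X$ is a line bundle with $c^*K=\omega_X$. By (a), \eqref{eq:proper} and the projection formula,
\[
\omega^\bullet_{\oX}=\R\homs(\R c_*\OO_X,\omega^\bullet_{\oX})=\R c_*\omega_X[1]=K[1].\qedhere
\]
\end{proof}

\subsection{Contracting the target}\label{sec:target}
Let $A$ be a line bundle on $P$ such that
\begin{equation}\label{eq:A}
\text{$A$ has non-negative multidegree, and $d(v)=0$ whenever $\deg A|_{P_v}=0$.}
\end{equation}
The main case is $A=A_\lambda$, which is the line bundle used in \cite[\S2.1]{BB}; see also Remark \ref{rem:tails}. Since $\sum_vd(v)=2g-2>0$, the degree of $A$ is positive on some component of every fibre.

On a nodal rational curve, a line bundle of non-negative multidegree is globally generated and has no $H^1$, by induction on the number of components. So Lemma \ref{lem:contract}(a) applies to $(P,A)$ and yields $\tau\colon P\to\oP$. On each fibre $\R\tau_*\OO_P=\OO_{\oP}$. The fibres of $\oP$ are therefore connected reduced curves of genus zero, and in particular they are Cohen--Macaulay.

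\subsection{Contracting the pinched curve}
The line bundle $A'=\psi'^*A$ is globally generated, and
\[
H^1(C',A'^{\otimes k})=H^1(P,A^{\otimes k})\oplus H^1(C,I\otimes\psi^*A^{\otimes k})^-.
\]
The first summand vanishes. On a geometric fibre, $H^1(C,I\otimes\psi^*A^{\otimes k})$ is Serre dual to $H^0(C,N\otimes\psi^*A^{\otimes -k})$. By \eqref{eq:A}, for $k\gg0$ the last line bundle has non-positive degree on every component and negative degree on at least one, so it has no non-zero sections. One bound on $k$ serves for all fibres, as $S$ is Noetherian. So the second summand vanishes too.

By \eqref{eq:A} and Proposition \ref{prop:pinch}, $\omega_{C'}$ has degree zero on every component on which $A'$ does. Both parts of Lemma \ref{lem:contract} thus apply to $(C',A')$. They give $c\colon C'\to\oC$, where $\oC$ is a flat family of Gorenstein curves. The composite $\sigma=c\circ\nu$ satisfies
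\[
\sigma^*\omega_{\oC}=\nu^*\omega_{C'}=\omega_C(\lambda).
\]
On each fibre $\chi(\OO_{\oC})=\chi(\OO_{C'})=1-g$.

Finally, $H^0(C',A'^{\otimes k})=H^0(\oP,\tau_*\Bcal\otimes\overline A{}^{\otimes k})$ with $\overline A$ ample on $\oP$. Hence
\begin{equation}\label{eq:Cbar}
\oC=\Spec_{\oP}\tau_*\Bcal=\Spec_{\oP}\bigl(\OO_{\oP}\oplus\tau_*I^-\bigr).
\end{equation}
The projection $\opsi\colon\oC\to\oP$ is finite, and $\opsi\sigma=\tau\psi$. It has degree two over every component, because it agrees with $\psi'$ wherever $\tau$ is an isomorphism. It is the quotient by the involution $\bar\iota$ that acts by $-1$ on $\tau_*I^-$. All of this commutes with base-change, since $\Bcal$ does and so do the two section rings in large degrees.

By \eqref{eq:Cbar}, the result depends on $A$ only through $\tau$, so $A$ need only exist locally on $S$. This completes the proof of the following.

\begin{theorem}\label{thm:main}
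Let $\psi\colon C\to P$ be a log hyperelliptic admissible cover of genus $g$ over $S$, with an odd contraction datum $\lambda$. Let $\tau\colon P\to\oP$ be defined, \'etale locally on $S$, by a line bundle satisfying \eqref{eq:A}. Then the curve \eqref{eq:Cbar} completes $\psi$ and $\tau$ to a commutative square of flat proper families with properties (i)--(iii) of Theorem A. Its formation commutes with arbitrary base-change. The map $\sigma$ is surjective and equivariant, and it is an isomorphism away from the support of $\lambda$ and the components contracted by $\tau\psi$.\qed
\end{theorem}

\begin{remark}\label{rem:tails}
The second half of \eqref{eq:A} is forced by $\sigma^*\omega_{\oC}=N$. The bundle $A_\lambda$ satisfies \eqref{eq:A} as soon as $d\geq0$, which is taken for granted in \cite[\S2.1]{BB} and is needed for $\tau$ to be defined there. By \eqref{eq:degree}, $d(v)$ can be negative only at a leaf outside the support with $b(v)\leq1$, and then $d(v)\geq-2$. The theorem covers these data as well. One may take $A=A_\lambda(3D)$ for any relative effective Cartier divisor $D$ meeting all such leaves, for instance $D=\mathbf v$ if the cover is stable. The choice $\tau=\mathrm{id}$ is always allowed, so Theorem A holds for every odd datum.
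\end{remark}

\begin{remark}
For $A=A_\lambda$ the bundle $\omega_{\oC}$ is relatively ample, so $\oC$ is the canonical model of $C'$. To compare it with the curve of \cite{BB}, work over an open subset of $\oP$ above which $N$ locally has odd generators. There $L=N^-$ is a square root of $A_\lambda$, and $I^-=\omega_P\otimes L^{-1}$. So $\tau_*I^-=\omega_{\oP}\otimes(\tau_*L)^{-1}$, which is the sheaf $\omega_{\oP}(-1)$ of \cite[\S2.3]{BB}. The orbifold points of \cite{BB} are ramified nodes outside the support, and near these $C'$ is just $C$.
\end{remark}

\subsection{An example}
The two steps can be followed in coordinates.

\begin{example}
Over a log point, let $C=C_1\cup C_2$ and $P=P_1\cup P_2$ have a single, ramified node. Let $C_1$ have genus $h\geq1$, and let $\lambda$ be supported on $C_1$ with slope $2h-1$, so that $d=0$ on $P_1$. Let $x$ be the coordinate on $C_2$ at the node. There $I$ has an odd generator $u$ with $s(u)=x^{2h-1}$, and $C'$ has equations
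\[
zw=0,\qquad u^2=z^{2h-1}.
\]
Thus $C_1$ has been replaced by a ribbon on $P_1$, with ideal $I^-|_{P_1}\cong\omega_P|_{P_1}=\OO(-1)$. Sections of $I^-$ near $P_1$ must then vanish on $P_1$. After contracting $P_1$, the sheaf $\tau_*I^-$ is generated by $\bar u=zu$, and $\oC$ has the singularity $\bar u^2=z^{2h+1}$, of genus $h$.
\end{example}

\section{Necessity of the parity condition}

This section is not used in the proof of Theorem A. We begin by checking that oddness is exactly the property asserted in the proof of \cite[Lemma 2.1]{BB}.

\begin{lemma}\label{lem:forest}
A contraction datum is odd if and only if no ramified node has non-zero even slope.
\end{lemma}
\begin{proof}
A node of non-zero slope lies on the support, which proves one implication. For the other, let $F$ be the set of edges of the dual tree of $P$ lying under ramified nodes of even slope on the support. By hypothesis these slopes vanish, so both ends of each edge of $F$ are in the support. By Riemann--Hurwitz, $b(v)$ has the same parity as the number of ramified edges at $v$. Since $d(v)$ is even on the support, \eqref{eq:degree} shows that every vertex meets an even number of edges of $F$. So $F$ is a finite forest without leaves, and it is empty.
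\end{proof}

\begin{example}\label{ex:even}
Let $P$ be a chain of three lines carrying $3$, $4$ and $3$ branch points. Then $C$ consists of a curve $C_2$ of genus two, with elliptic tails attached at two Weierstrass points $q_1$ and $q_2$. In a smoothing of the cover for which $C$ is regular, let $\lambda$ correspond to the divisor $2C_2$. Then $d=(3,0,3)$, so $\lambda$ satisfies \cite[Definition 1.9]{BB}. Both nodes are ramified and have slope $2$. Moreover,
\[
N|_{C_2}=\omega_{C_2}(-q_1-q_2)=\OO_{C_2}(q_1-q_2)
\]
is non-trivial. So $N$ is not a pullback along any morphism that contracts $C_2$.
\end{example}

The argument in \cite{BB} reduces to a graph with one edge by contracting the others. In this example that merges the middle vertex with one outside the support, where no balancing is imposed. The next result shows that a different choice of $\tau$ would not help.

\begin{proposition}\label{prop:parity}
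Let $S$ be the spectrum of a discrete valuation ring with algebraically closed residue field, with the log structure of its closed point. Let $\lambda$ be a contraction datum on a cover with smooth generic fibre. Suppose there is a square with properties (i)--(iii) in which $\sigma$ and $\tau$ are isomorphisms on the generic fibre. Then $\lambda$ is odd.
\end{proposition}
\begin{proof}
On the generic fibre $\sigma$ is equivariant, and the isomorphism $\sigma^*\omega_{\oC}\cong N$ is a constant multiple of the pullback of differentials. By flatness, both are equivariant over $S$. Let $q$ be a ramified node of even slope, and put $p=\tau\psi(q)$. By Lemma \ref{lem:forest}, it suffices to show that the slope at $q$ is zero.

The point $\sigma(q)$ is fixed by $\bar\iota$, so it is the only point over $p$. By the computation in Lemma \ref{lem:local}, $\iota$ acts on the fibre of $N$ by $+1$ at $q$ and by $-1$ along $\mathbf r$. Hence no point of $\mathbf r$ maps to $\sigma(q)$, and no point of $\mathbf b$ maps to $p$. Each side of $\psi(q)$ in the special fibre contains an odd number of points of $\mathbf b$. So neither side is contracted, and each contributes a branch at $p$.

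Next, $\omega_{\oC}$ has an even generator $\theta$ at $\sigma(q)$. By \eqref{eq:finite}, the even part of $\opsi_*\omega_{\oC}$ is $\omega_{\oP}$, which is therefore freely generated by $\theta$ at $p$. The only Gorenstein singularity of a connected reduced curve of genus zero is the node. So $p$ is a node, and $\psi(q)$ is one of the nodes on the path joining its two branches in $P$. At such a node $\tau^*\omega_{\oP}=\omega_P$. Also $\psi^*\omega_P=\omega_C$ at $q$, since $\mathrm dz/z=2\,\mathrm dx/x$.

Thus $\theta$ generates $\omega_C$ at $q$, while a constant multiple of $\theta$ generates $\omega_C(\lambda)$. It follows that $\lambda$ takes the same value on the two branches at $q$.
\end{proof}

\begin{remark}
Every combinatorial type occurs in a family as in Proposition \ref{prop:parity}. Given a datum over a geometric log point $S$, choose a homomorphism $\overline M_S\to\mathbb N$ that sends no non-zero element to zero, and smooth the cover with the resulting edge lengths. The slopes and the support do not change.
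\end{remark}

\begin{remark}
The data used for the application to differentials in \cite[\S5]{BB} are odd. They are truncations of a function that is balanced at every vertex of the dual tree of $P$, once integer slopes on the legs $\mathbf v$ are included. Add up the balancing equations on one side of a ramified edge. That side carries an odd number of branch points, so the slope at the node of $C$ is odd. Truncation preserves the slopes of the edges that meet the support.
\end{remark}

\end{document}
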